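# Optimality of leave-one-out cross-validation for kernel-based regression

Claude

*Autonomous unpublished manuscript*

Kernel-based regression (KBR) is consistent and robust if its loss function, kernel and regularization parameter are chosen suitably. In applications they are chosen by cross-validation. We prove that leave-one-out cross-validation chooses all three as well as an oracle that knows the distribution. The excess risk of the selected predictor, trained on the whole sample, is at most $1+o(1)$ times that of the best candidate, plus a term of order $1/n$ up to logarithms. Nothing is assumed about the input distribution or about the spectra of the kernels, and the response needs no moments. The result covers smooth losses with bounded derivative, such as Huber's and the logistic loss, and all regularization parameters that exceed $1/n$ by a polylogarithmic factor. The same guarantee holds for a criterion computed from the influence function, which needs only one fit per candidate. In contrast, $K$-fold cross-validation with refitting can lose a factor of almost $n$.

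*Keywords:* convex risk minimization; cross-validation; influence function; kernel-based regression; oracle inequality; robustness; stability

## 1. Introduction

In nonparametric regression one observes a data set $D=((x_1,y_1),\dots,(x_n,y_n))$ of independent pairs from an unknown distribution $\mathrm P$ on $X\times Y$, where $X$ is a measurable space and $Y\subset\mathbb R$. One wants a predictor $f:X\to\mathbb R$ with small risk $\mathcal R_{L_0,\mathrm P}(f):=\mathbb E_{\mathrm P}L_0(Y,f(X))$, where the *target loss* $L_0$ is dictated by the application. Kernel-based regression (KBR) returns the minimizer $\hat f_\theta$ of
$$\frac1n\sum_{i=1}^nL(y_i,f(x_i))+\lambda\|f\|_H^2,\qquad f\in H.\tag{1}$$
Here $L$ is a convex *training loss*, $H$ is the reproducing kernel Hilbert space (RKHS) of a kernel $k$, and $\theta=(L,k,\lambda)$.

Christmann and Steinwart [8] showed that a loss with bounded derivative, a bounded universal kernel and a slowly vanishing $\lambda$ make KBR consistent. They also showed that the influence function is then bounded for smooth losses. Many triples $\theta$ meet these requirements, and their risks can differ by powers of $n$. Which one is best depends on $\mathrm P$. The method actually used is therefore $\hat f_{\hat\theta}$, where $\hat\theta$ minimizes a cross-validation score. The existing theory stops short of this method in three ways.

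**Data splitting.** Oracle inequalities for hold-out and $K$-fold validation concern predictors trained on part of the data. They do not control the predictor refitted on all of it.

**Stability.** Uniform stability bounds the error of the leave-one-out score by a term of order $1/(n\lambda)$. This is at least as large as the usual variance term of KBR, so it cannot resolve the differences between good candidates.

**Special structure.** Sharper results treat estimators that are linear in the responses, or they restrict the design or the eigenfunctions of the kernel. Robust KBR is nonlinear, and its theory is meant to hold for every design.

The first goal of this paper is to show that the leave-one-out choice $\hat\theta$ satisfies, with high probability,
$$\mathcal E(\hat f_{\hat\theta})\le(1+o(1))\inf_\theta\mathcal E(\hat f_\theta)+\frac{(\log n)^{O(1)}}n,\tag{2}$$
where $\mathcal E$ is the excess risk after clipping. This holds for arbitrary bounded kernels and arbitrary input distributions (Theorem 5 and Corollaries 6 and 7). Every learning rate above the remainder that some candidate attains is thus attained by cross-validation, with the same constant and without knowledge of $\mathrm P$.

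The second goal is to make the choice tractable. In Section 4 we show that the $n$ refits can be replaced by the empirical version of the influence function found in [8], with no loss in (2). Section 5 contains examples, including one in which $K$-fold cross-validation violates (2). Earlier work is discussed in Section 6, and all proofs are in the Appendix.

## 2. Some basics on losses, risks and cross-validation

Throughout, we fix constants $a\in(0,1/2]$ and $B\ge1$ and a measurable function $f^*:X\to[-B,B]$. Predictions are clipped to $[-B-1,B+1]$, and $\check t$ denotes the clipped value of $t$. Losses are measurable functions $Y\times\mathbb R\to[0,\infty)$. Conditions involving $x$ are required for $\mathrm P_X$-almost all $x$.

**Definition 1.** *Put $C_x(t):=\mathbb E(L_0(Y,t)-L_0(Y,f^*(x))\mid x)$. The target loss $L_0$ is called calibrated if, on $[-B-1,B+1]$, every $L_0(y,\cdot)$ is $1/a$-Lipschitz, $C_x$ has a $1/a$-Lipschitz derivative, and $C_x(t)\ge a(t-f^*(x))^2$.*

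For a calibrated loss we define $\mathcal E(f):=\int C_x(\check f(x))\,d\mathrm P_X(x)$. If $L_0$ is convex and the risks are finite, then $f^*$ is the Bayes function and $\mathcal E(f)=\mathcal R_{L_0,\mathrm P}(\check f)-\mathcal R_{L_0,\mathrm P}^*$. The definition also makes sense if $\mathbb E|Y|=\infty$. Since $C_x'(f^*(x))=0$, we have
$$a\|\check f-f^*\|^2_{L_2(\mathrm P_X)}\le\mathcal E(f)\le(2a)^{-1}\|\check f-f^*\|^2_{L_2(\mathrm P_X)}.\tag{3}$$

For a training loss, $L'$ is the derivative in the second argument and $L''$ is the upper right Dini derivative of $L'$. Let $c_r^-(x,y)$ and $c_r^+(x,y)$ be the infimum and the supremum of the difference quotients of $L'(y,\cdot)$ on $[f^*(x)-r,f^*(x)+r]$.

**Definition 2.** *A training loss $L$ is called admissible if every $L(y,\cdot)$ is convex and differentiable, $L'(y,\cdot)$ is 1-Lipschitz with $|L'|\le1$, and for all $0<r\le a$,*
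$$\operatorname{Var}(L'(Y,f^*(x))\mid x)\ge a,\qquad\mathbb E(c_r^-\mid x)\ge a,\qquad\mathbb E(c_r^+-c_r^-\mid x)\le r/a.\tag{4}$$

The bounds by 1 are a normalization, since multiplying $L$ by a constant only rescales $\lambda$. Condition (4) says that the noise is not degenerate and that the loss has some curvature near $f^*$. It does not require $f^*$ to minimize the $L$-risk. Both definitions concern only the conditional laws of the response.

The logistic loss is $2\log\cosh((y-t)/2)$. By a Huber loss we mean one with $L'(y,t)=\max\{-b_1,\min\{t-y,b_2\}\}/\max\{1,b_1,b_2\}$ for thresholds $b_1,b_2>0$.

**Lemma 3.** *The following statements hold for suitable $a$ and $B$ that depend only on the losses and on the positive constants named.*

(i) *Suppose that $\mathrm P(|Y|\le y_0\mid x)\ge2/3$ and that no interval of length $b$ has conditional probability above $1/2$. Then the logistic loss is calibrated and admissible, with $f^*$ its Bayes function.*

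(ii) *Suppose that $|f^*|\le B$ and that the conditional densities are at most $p_1$ everywhere and at least $p_0$ on $[f^*(x)-b,f^*(x)+b]$. Then the logistic loss and every Huber loss are admissible. Each of them is calibrated if $f^*$ is its Bayes function. The same is true of the pinball loss and of the $\epsilon$-insensitive loss with $\epsilon<b$, as far as calibration is concerned.*

(iii) *Suppose that $Y\subset[-B,B]$, $\operatorname{Var}(Y\mid x)\ge\sigma^2$ and $f^*(x)=\mathbb E(Y\mid x)$. Then the least squares loss is calibrated, and every Huber loss with $b_1=b_2\ge2B+1$ is admissible.*

(iv) *Suppose that $Y=\{-1,1\}$ and $p_0\le\mathrm P(Y=1\mid x)\le1-p_0$. Then $\log(1+e^{-yt})$ is calibrated and admissible, with $f^*$ the log-odds.*

Part (i) allows Cauchy errors, heteroscedasticity and a positive fraction of arbitrary gross errors at every $x$.

**Definition 4.** *A candidate is a triple $\theta=(L,k,\lambda)$ consisting of an admissible loss, a measurable kernel with $k(x,x)\le1$, and $\lambda>0$. Let $\hat f_\theta^{-i}$ be the minimizer of (1) with the $i$th summand omitted. The leave-one-out score is*
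$$\mathrm{CV}(\theta):=\frac1n\sum_{i=1}^nL_0(y_i,\check u_i),\qquad u_i:=\hat f_\theta^{-i}(x_i).\tag{5}$$

Sets of candidates may depend on $n$, but not on the data.

## 3. Optimality of leave-one-out cross-validation

The score (5) fluctuates on the scale $n^{-1/2}$, which is often much larger than the excess risks to be compared. Our main theorem shows that this fluctuation is carried by the empirical risk $\mathcal R_{L_0,D}(f^*):=\frac1n\sum_iL_0(y_i,f^*(x_i))$, which is common to all candidates. What remains equals the excess risk up to a small *relative* error.

**Theorem 5.** *There is a constant $C$, depending only on $a$ and $B$, with the following property. Let $L_0$ be calibrated, let $n\ge2$ and $\delta,\eta\in(0,1)$, and let $\Theta$ be a finite set of candidates. Put $\ell:=\log(3n|\Theta|/\delta)$ and assume that*
$$n\lambda\ge C\ell^9/\eta^3\qquad\text{for all }(L,k,\lambda)\in\Theta.\tag{6}$$
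*Then, with probability at least $1-\delta$, all $\theta\in\Theta$ satisfy*
$$\big|\mathrm{CV}(\theta)-\mathcal R_{L_0,D}(f^*)-\mathcal E(\hat f_\theta)\big|\le\eta\,\mathcal E(\hat f_\theta)+\frac{C\ell^5}{\eta n}.\tag{7}$$

No effective dimension, entropy number or approximation error occurs in (7). Moreover, $\mathcal E(\hat f_\theta)$ is the excess risk of the predictor obtained from the observed data, not an average over data sets. Below, $C$ may be enlarged from one statement to the next.

**Corollary 6.** *Under the assumptions of Theorem 5, with probability at least $1-\delta$, every $\hat\theta\in\Theta$ with $\mathrm{CV}(\hat\theta)\le\inf_\Theta\mathrm{CV}+1/n$ satisfies*
$$\mathcal E(\hat f_{\hat\theta})\le(1+\eta)\inf_{\theta\in\Theta}\mathcal E(\hat f_\theta)+\frac{C\ell^5}{\eta n}.$$

The search need not be confined to a grid. Call $\Theta_0\subset\Theta$ a *net* if for each $(L,k,\lambda)\in\Theta$ there is $(L,k_0,\lambda_0)\in\Theta_0$ with $\sup_{x,x'}|k(x,x')/(n\lambda)-k_0(x,x')/(n\lambda_0)|\le n^{-3}$.

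**Corollary 7.** *Theorem 5 and Corollary 6 hold for infinite $\Theta$, with $|\Theta|$ replaced by the size of a finite net. In particular, suppose that the sets $\Theta_n$ have nets of size $n^{O(1)}$ and contain only parameters $\lambda\ge(\log n)^{10}/n$. Then, almost surely,*
$$\mathcal E(\hat f_{\hat\theta_n})\le(1+o(1))\inf_{\theta\in\Theta_n}\mathcal E(\hat f_\theta)+O\Big(\frac{(\log n)^6}n\Big).$$

The least squares loss is not admissible, because its derivative is unbounded. For bounded responses it is nevertheless covered, subject to a condition that can be read off the data.

**Corollary 8.** *In the situation of Lemma 3(iii), use the least squares loss both as target and as training loss, and fix $b\ge2B$. Then Theorem 5 holds, with $C$ depending on $B$, $\sigma$ and $b$, if (7) is asserted only for those $\theta\in\Theta$ with $\max_i|y_i-\hat f_\theta(x_i)|\le b$. Corollary 6 holds if both the search and the infimum are restricted to these $\theta$.*

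The proof of Theorem 5 has three parts. First, a moment inequality bounds the error of a leave-one-out sum by the squared effects of each observation on the predictions at the *other* inputs. Second, these effects are controlled by the off-diagonal part of a ridge hat matrix. Third, a small-ball argument shows that the noise forces the realized error to be at least as large as this off-diagonal part, up to logarithms. The complexity of a candidate is thus bounded by its own excess risk, which is why it does not appear in (7).

## 4. Model selection by the influence function

Computing (5) requires $n$ fits per candidate. By [8, Theorem 15], the part of the influence function of KBR that depends on the contaminating point $(x,y)$ is $-L'(y,f(x))S^{-1}\Phi(x)$. Here $f$ is the minimizer and $S$ the Hessian of the regularized risk, and $\Phi(x)=k(\cdot,x)$. Its empirical version gives an approximation of the leave-one-out predictions.

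**Definition 9.** *Write $L_i'$ and $L_i''$ for the derivatives at $(y_i,\hat f_\theta(x_i))$, and put*
$$\hat S:=2\lambda\,\mathrm{id}_H+\frac1n\sum_jL_j''\langle\Phi(x_j),\cdot\rangle\Phi(x_j),\qquad s_i:=\frac1n\langle\Phi(x_i),\hat S^{-1}\Phi(x_i)\rangle.$$
*The influence function score $\mathrm{ICV}(\theta)$ is (5) with $u_i$ replaced by*
$$\tilde u_i:=\hat f_\theta(x_i)+\frac{L_i's_i}{1-L_i''s_i}.\tag{8}$$

Formula (8) is the familiar one-step approximation; see [9, 22, 31] for criteria of this type. It costs one fit and one inversion of an $n\times n$ matrix.

**Theorem 10.** *Theorem 5 and Corollary 6 remain true with $\mathrm{ICV}$ in place of $\mathrm{CV}$.*

The loss need not be twice differentiable, so Huber's loss is included. The influence function, introduced to measure robustness, therefore also contains enough information to tune KBR optimally.

## 5. Examples

Consider the combination recommended in [8], the logistic loss with a Gaussian kernel $k_\gamma(x,x')=\exp(-\gamma\|x-x'\|^2)$. Let $X$ be any subset of a separable Hilbert space, and search over all $\gamma\in[n^{-A},n^A]$ and all $\lambda\ge(\log n)^{10}/n$, where $A$ is fixed. Because $|\partial k_\gamma/\partial\log\gamma|\le1$, there is a net of polynomial size. Corollary 7 then applies to every $\mathrm P$ as in Lemma 3(i), with constants that do not depend on the dimension. If some Gaussian kernel in this range profits from smoothness of $f^*$ or from low intrinsic dimension of $\mathrm P_X$, the cross-validated predictor profits equally. Polynomially many other kernels can be added to the search.

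Our second example shows that leaving out *one* observation matters. By $K$-fold cross-validation we mean (5) with the whole fold of the $i$th observation omitted from (1). The selected candidate is then refitted on all the data.

**Proposition 11.** *Fix $K\ge2$ and $\mu\in(0,1/4)$. There are a distribution $\mathrm P$, a calibrated and admissible Huber loss and, for every large multiple $n$ of $K$, two candidates $\theta_1,\theta_2$ with $\lambda\ge n^{-1+\mu}$ such that, with probability tending to one,*
$$\mathcal E(\hat f_{\theta_1})\asymp n^{-2\mu},\qquad\mathcal E(\hat f_{\theta_2})\asymp n^{-1+2\mu},$$
*$K$-fold cross-validation selects $\theta_1$, and leave-one-out cross-validation selects $\theta_2$.*

The reason is that a robust fit has two sources of bias. One is the penalty. The other is the influence of each observation on its own fitted value, which acts asymmetrically if the noise is skewed. In the example the two cancel at sample size $n-n/K$, but not at sample size $n$.

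## 6. Discussion

Leave-one-out cross-validation goes back to Stone [26]. Li [15, 16] proved asymptotic optimality of cross-validation and its relatives for linear smoothers with fixed design, under conditions on the smoothing matrices. Misiakiewicz and Saeed [19] analysed generalized cross-validation for kernel ridge regression under concentration assumptions on the eigenfunctions. Robust criteria were proposed for splines by Cantoni and Ronchetti [6] and studied for local $M$-smoothers by Leung [14]. We know of no earlier inequality of the form (2) for KBR with general kernels and designs.

For validation by data splitting, see Steinwart and Christmann [25], Caponnetto and Yao [7] and van der Vaart *et al.* [29]. Lecué and Mitchell [13] treat the refitted predictor under an additional stability assumption. Arlot [1] showed that $K$-fold cross-validation loses a constant factor for histograms. Proposition 11 shows that for robust KBR the loss can be polynomial.

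Stability bounds for KBR are due to Bousquet and Elisseeff [4], and their general form was sharpened in [5, 11, 12, 20]. These bounds contain the uniform stability, which here is of order $1/(n\lambda)$. In high-dimensional linear models, leave-one-out and its one-step approximation are known to have small *absolute* error; see [2, 21, 22, 23], and [30] for a comparison of the two criteria. Those high-dimensional results allow $\lambda\asymp1/n$, which (6) excludes, and some allow non-smooth penalties. Their accuracy is too low for (2) once the best excess risk falls below $n^{-1/2}$.

Several ideas in our proof come from elsewhere. Lemma 12 is a discrete analogue of Meyer's inequality for the Gaussian divergence, and we prove it with the matrix rotation of Lust-Piquard [17] and Ben Efraim and Lust-Piquard [3]. Second-moment bounds of this kind for leave-one-out sums go back to Rogers and Wagner [24]. Working on the discrete cube is also the route taken in [20]. The relation between fitted and leave-one-out values in Step 4 of Lemma 14 is of the type used by El Karoui *et al.* [10].

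Our results have limits. The training loss must have a Lipschitz derivative, so the pinball and $\epsilon$-insensitive losses are covered only as target losses. We do not know whether (7) holds when they are used for training. We need a bounded Bayes function and non-degenerate noise. Finally, the powers of $\ell$ in (6) and (7) are unlikely to be sharp.

## Appendix: Proofs of the results

We write $\lesssim$ for inequalities up to a factor that depends only on $a$ and $B$, and $|\cdot|$ for the Euclidean norm.

**Proof of Lemma 3.** In (i) we have $L'(y,t)=\tanh((t-y)/2)$. Since $\frac23\tanh2>\frac13$, the Bayes function is bounded by $y_0+4$.

In all cases $C_x$ is convex. Its second derivative is $\mathbb E(L_0''(Y,t)\mid x)$ for the smooth losses, $p(t\mid x)$ for the pinball loss, and $p(t-\epsilon\mid x)+p(t+\epsilon\mid x)$ for the $\epsilon$-insensitive loss, where $p$ is the conditional density. It is bounded above, and it is bounded below on a neighbourhood of $f^*(x)$ of fixed length. Convexity then gives calibration.

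The second condition in (4) holds because $c_a^-$ is bounded below on a set whose conditional probability is bounded below. The third holds for the two logistic losses because $L''$ is Lipschitz. For a Huber loss, $c_r^+\ne c_r^-$ only if $y$ lies in one of two intervals of length $2r$. These have probability at most $4rp_1$ in (ii) and zero in (iii).

The variance condition is immediate in (iii) and (iv). In (i) and (ii), two conditionally independent copies of $Y$ lie, with probability bounded below, a fixed distance apart in an interval on which the slope of $L'(\cdot,f^*(x))$ is bounded away from zero. This bounds the variance from below. $\square$

For a function $f$ on $\{-1,1\}^n$, let $\partial_jf:=(f|_{\varepsilon_j=1}-f|_{\varepsilon_j=-1})/2$. For $h=(h_1,\dots,h_n)$ put $|\nabla h|^2:=\sum_{i,j}(\partial_jh_i)^2$. The norms in the next lemma refer to the uniform measure.

**Lemma 12.** *Let $n\ge2$, let $q\ge2$ be even, and suppose that $h_i$ does not depend on $\varepsilon_i$. Then*
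$$\Big\|\sum_i\varepsilon_ih_i\Big\|_q\lesssim\sqrt q\,\big\||h|\big\|_q+q\log n\,\big\||\nabla h|\big\|_q.$$

**Proof.** Let $\mathsf N_\rho$ multiply each Walsh function $\prod_{j\in A}\varepsilon_j$ by $\rho^{|A|}$. We first show that
$$\Big\|\sum_i\varepsilon_i\mathsf N_\rho h_i\Big\|_q\le\sqrt{\frac q{1-\rho^2}}\,\big\||h|\big\|_q,\qquad0\le\rho<1.\tag{9}$$
Let $Q_i$ and $P_i$ act on the $i$th factor of $(\mathbb R^2)^{\otimes n}$ as $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Identify functions on the cube with diagonal matrices, so that $\varepsilon_i$ becomes $Q_i$ and $\|\cdot\|_q$ becomes the Schatten norm for the normalized trace. Since $P_i$ commutes with $h_i$, the matrix $P_ih_i$ is symmetric with square $h_i^2$.

Conjugation by $Q_j$ changes the sign of the $j$th term of $\sum_iP_ih_i$ and of no other. Hence all matrices $\sum_i\pm P_ih_i$ have the same norm. The matrix Khintchine inequality [18] states that, for symmetric $A_i$ and independent random signs, $\mathbb E\|\sum\pm A_i\|_q^q\le(q-1)^{q/2}\|(\sum A_i^2)^{1/2}\|_q^q$. Therefore $\|\sum_iP_ih_i\|_q\le\sqrt q\,\||h|\|_q$.

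Conjugation by a suitable rotation in each factor maps $Q_j$ to $\rho Q_j-\sqrt{1-\rho^2}P_j$ and $P_j$ to $\sqrt{1-\rho^2}Q_j+\rho P_j$. The diagonal part of the image of $\sum_iP_ih_i$ is $\sqrt{1-\rho^2}\sum_i\varepsilon_i\mathsf N_\rho h_i$. Taking the diagonal part does not increase Schatten norms, so (9) follows.

Next, $\frac d{d\rho}\mathsf N_\rho f=\sum_j\varepsilon_j\mathsf N_\rho\partial_jf$. Integrating (9) gives $\|f-\mathsf N_\rho f\|_q\le\sqrt q\arccos\rho\,\||\nabla f|\|_q$. Apply this to $f=\sum_i\gamma_ih_i$ with independent standard normal $\gamma_i$, and average the $q$th powers. Minkowski's inequality on the right and $\arccos\rho\le2\sqrt{1-\rho^2}$ yield
$$\big\||h-\mathsf N_\rho h|\big\|_q\le2\sqrt{q(1-\rho^2)}\,\big\||\nabla h|\big\|_q.\tag{10}$$

Put $\rho_j:=\exp(-2^{-j})$ and $m:=\lceil\log_2n\rceil$. Since $\rho_{j-1}=\rho_j^2$,
$$h=\mathsf N_{\rho_0}h+\sum_{j=1}^m\mathsf N_{\rho_j}(h-\mathsf N_{\rho_j}h)+(h-\mathsf N_{\rho_m}h).$$
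The first term is handled by (9). Each term of the sum contributes at most $2q\||\nabla h|\|_q$, by (9) and (10). For the last term use $|\sum_i\varepsilon_it_i|\le\sqrt n|t|$ and (10). $\square$

We now turn to linear algebra. Let $\mathcal I$ be the union of the pairs $Z_i:=\{(i,1),(i,-1)\}$, $i\le n$. Let $\kappa_\alpha$, $\alpha\in\mathcal I$, be vectors in a Hilbert space with $\|\kappa_\alpha\|^2\le\tau\le1/4$ and Gram matrix $\mathbf K$. All operators act on their span. For $c\in[0,1]^{\mathcal I}$ define
$$A(c):=\mathrm{id}+\sum_\alpha c_\alpha\kappa_\alpha\otimes\kappa_\alpha,\qquad G(c)_{\alpha\beta}:=\langle\kappa_\alpha,A(c)^{-1}\kappa_\beta\rangle.$$
Let $c^\alpha$ be $c$ with its $\alpha$th entry set to zero, and put $g_\alpha(c):=G(c^\alpha)_{\alpha\alpha}\in[0,\tau]$. Both $g_\alpha(c)$ and, in the positive semidefinite order, $G(c)$ decrease in $c$. The resolvent identity gives
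$$G(c)-G(c')=G(c)\operatorname{diag}(c'-c)\,G(c'),\tag{11}$$
and in particular
$$G(c^\alpha)_{\alpha\beta}=(1+c_\alpha g_\alpha(c))\,G(c)_{\alpha\beta}.\tag{12}$$

Let $M:=G(\mathbf 1)=\mathbf K(1+\mathbf K)^{-1}$, and let $M^\circ$ be $M$ with its diagonal set to zero. Put
$$\nu_\beta:=\sum_{\alpha\ne\beta}M_{\alpha\beta}^2,\qquad N:=\sum_\beta\nu_\beta.$$
Because $0\preceq M\preceq1$, we have $\|M^\circ\|\le1$ and $\nu_\beta\le M_{\beta\beta}\le\tau$. We call $c$ *rich* if $A(c)\succeq(a/4)A(\mathbf 1)$. Finally, $G[i,j]$ is the block of $G$ with rows $Z_i$ and columns $Z_j$, and $\|\cdot\|_F$ is the Frobenius norm.

**Lemma 13.** (i) *If $c$ is rich, then $\sum_{\alpha\ne\beta}G(c)_{\alpha\beta}^2\lesssim\nu_\beta$ for every fixed $\beta$.*

(ii) *If $c\le c'$ and $c$ is rich, then $\sum_\alpha(g_\alpha(c)-g_\alpha(c'))\lesssim\sum_\beta(c'_\beta-c_\beta)\nu_\beta$.*

(iii) *If $c\le c'$, $c'$ is rich and $c=c'$ outside $I\subset\mathcal I$, then $\sum_\alpha(g_\alpha(c)-g_\alpha(c'))\lesssim\tau|I|$.*

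(iv) *Let $c^-\le c^+$ and $w_i:=\sum_{\alpha\in Z_i}(g_\alpha(c^-)-g_\alpha(c^+))$. If $i\ne j$ and $c^-\le c\le c^+$ outside $Z_i\cup Z_j$, then*
$$\|G(c)[i,j]\|_F\le3\|G(c^+)[i,j]\|_F+3\sqrt{w_iw_j}.$$

**Proof.** (i) Write $G=G(c)$ and let $e_\beta$ be the $\beta$th unit vector. Richness gives $\|G\|\le4/a$. By (11) with $c'=\mathbf 1$,
$$(1-(1-c_\beta)M_{\beta\beta})\,Ge_\beta=M_{\beta\beta}e_\beta+(1+G\operatorname{diag}(\mathbf 1-c))M^\circ e_\beta.$$
Discard the $\beta$th coordinate and use $|M^\circ e_\beta|^2=\nu_\beta$.

(ii) Apply (11) to $c^\alpha$ and $(c')^\alpha$, and then use (12). This shows that the non-negative number $g_\alpha(c)-g_\alpha(c')$ equals $\sum_{\beta\ne\alpha}(c'_\beta-c_\beta)G(c)_{\alpha\beta}G(c')_{\alpha\beta}$ times a factor in $[1,4]$. Hence
$$\sum_\alpha(g_\alpha(c)-g_\alpha(c'))\le4\sum_\beta(c'_\beta-c_\beta)\sum_{\alpha\ne\beta}G(c)_{\alpha\beta}G(c')_{\alpha\beta}.\tag{13}$$
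Now apply the Cauchy–Schwarz inequality and (i).

(iii) Inequality (13) did not use richness. After adding the non-negative terms with $\alpha=\beta$, its right side becomes $4\operatorname{tr}(G(c)-G(c'))$, by (11). Since $A(\mathbf 1)-\mathrm{id}\preceq(4/a)A(c')$,
$$\operatorname{tr}(G(c)-G(c'))\le\frac4a\operatorname{tr}\big(A(c')(A(c)^{-1}-A(c')^{-1})\big)=\frac4a\sum_\beta(c'_\beta-c_\beta)G(c)_{\beta\beta}\le\frac{4\tau|I|}a.$$

(iv) Let $\tilde c$ equal $c^+$ on $Z_i\cup Z_j$ and $c$ elsewhere. Then $G(\tilde c)-G(c^+)$ is positive semidefinite. By (12) we have $G(c)_{\alpha\alpha}=g_\alpha(c)/(1+c_\alpha g_\alpha(c))$ for every $c$. So the diagonal entry of $G(\tilde c)-G(c^+)$ at $\alpha\in Z_i\cup Z_j$ is at most $g_\alpha(\tilde c)-g_\alpha(c^+)\le g_\alpha(c^-)-g_\alpha(c^+)$. Its block $[i,j]$ therefore has Frobenius norm at most $\sqrt{w_iw_j}$.

Diagonal blocks of any $G(\cdot)$ have operator norm at most $2\tau$. Thus (11) gives
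$$\|G(c)[i,j]\|_F\le(1+2\tau)\|G(\tilde c)[i,j]\|_F+2\tau\|G(c)[i,j]\|_F,$$
and the claim follows from $\tau\le1/4$. $\square$

We now prepare the proof of Theorems 5 and 10. By a union bound it suffices to treat one candidate, with $\ell=\log(3n/\delta)$. We assume that $\eta$ is smaller than a constant depending on $a$ and $B$ and that $n\lambda\ge\ell^9/\eta^3$, and we prove (7) with $\lesssim$ in place of $\le$. Dividing $\eta$ by a constant then gives the stated form. We may also assume $\eta\ge1/n$, since the left side of (7) is $\lesssim1$. Put
$$r:=\eta/\ell^3,\qquad\tau:=r^3,\qquad\Lambda:=20\ell^2,\qquad t:=\ell^5/\eta^2.$$
For small $\eta$ we have $8\tau<r\le a$, $\tau\Lambda\le1$ and $t\ge\Lambda$.

Let $(x_\alpha,y_\alpha)$, $\alpha\in\mathcal I$, be independent with law $\mathrm P$, and let $\varepsilon$ be an independent uniform sign vector. We take the points indexed by $S:=\{(i,\varepsilon_i):i\le n\}$ as the data set $D$. The input of the unselected point in $Z_i$ is denoted by $x_i'$.

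We work in the RKHS of $\kappa:=k/(2n\lambda)$, with $\kappa_\alpha:=\kappa(\cdot,x_\alpha)$, so that $\kappa(x,x)\le\tau$. For $U\subset\mathcal I$, let $f_U$ minimize $\sum_{\alpha\in U}L(y_\alpha,f(x_\alpha))+\frac12\|f\|^2$. Then $f_S=\hat f_\theta$ and $f_{S\setminus Z_i}=\hat f_\theta^{-i}$.

Stationarity reads $f_U=-\sum_{\alpha\in U}L'(y_\alpha,f_U(x_\alpha))\kappa_\alpha$. Subtracting two such equations gives, for $\beta\notin U$,
$$f_{U\cup\{\beta\}}-f_U=-L'(y_\beta,f_{U\cup\{\beta\}}(x_\beta))\,A(c)^{-1}\kappa_\beta.\tag{14}$$
Here the *secant vector* $c$ vanishes outside $U$. For $\alpha\in U$, its entry $c_\alpha$ is the difference quotient of $L'(y_\alpha,\cdot)$ between $f_U(x_\alpha)$ and $f_{U\cup\{\beta\}}(x_\alpha)$, or $L''$ if these agree. In particular, one insertion or deletion changes the fit by at most $\tau$ in the supremum norm.

For $\alpha\in Z_i$ put $u_\alpha:=f_{S\setminus Z_i}(x_\alpha)$ and $v_\alpha:=\check u_\alpha-f^*(x_\alpha)$. These do not depend on $\varepsilon_i$. For $\alpha\in S$, let $\tilde u_\alpha$ be the approximation (8). Define $\Delta_j:=f_S-f_{S\setminus Z_j}$ and
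$$T:=\sum_{\alpha\in\mathcal I}v_\alpha^2,\qquad W_j:=\sum_{\alpha\in\mathcal I}(\partial_jv_\alpha)^2,\qquad W:=\sum_jW_j,\qquad V:=\sum_j\|\Delta_j\|_{L_2(\mathrm P_X)}^2.$$
The next lemma bounds all measures of instability by the realized error $T$.

**Lemma 14.** *Put $T^*:=\ell(T+\Lambda)$. With probability at least $1-20e^{-\Lambda}$,*
$$W\lesssim T^*+(rT^*)^2,\qquad\max_jW_j+V\lesssim\tau T^*,\qquad\sum_{\alpha\in S}|\tilde u_\alpha-u_\alpha|\lesssim rT^*.\tag{15}$$

**Proof.** We repeatedly use the following consequence of the Chernoff bounds. If $\Sigma$ is a sum of independent variables with values in $[0,b]$, then each of
$$\Sigma\le2\mathbb E\Sigma+2b\Lambda,\qquad\mathbb E\Sigma\le2\Sigma+2b\Lambda\tag{16}$$
fails with probability at most $e^{-\Lambda}$.

*Step 1: Curvature near $f^*$.* Put $b_\alpha^\pm:=c_r^\pm(x_\alpha,y_\alpha)$ for $\alpha\in S$ and $b_\alpha^\pm:=0$ otherwise. Condition on all inputs. By (4), $\mathbb EA(b^-)\succeq(a/2)A(\mathbf 1)$. The matrices
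$$A(\mathbf 1)^{-1/2}\Big(\sum_{\alpha\in Z_i}b_\alpha^-\kappa_\alpha\otimes\kappa_\alpha\Big)A(\mathbf 1)^{-1/2},\qquad i\le n,$$
are independent and positive semidefinite. Each has norm at most $\tau$, and their sum has norm at most 1.

The matrix Bernstein inequality [28] states that independent centred symmetric $d\times d$ matrices of norm at most $b$, whose expected squares have a sum of norm at most $\sigma^2$, have a sum of norm at least $s$ with probability at most $2d\exp(-s^2/(2\sigma^2+2bs/3))$. Take $d\le2n$, $b=\sigma^2=\tau$ and $s=a/4$. For small $\eta$, it follows that $b^-$ is rich with probability at least $1-e^{-\Lambda}$. By (4) and (16), outside a further event of probability $2e^{-\Lambda}$,
$$\sum_\alpha(b_\alpha^+-b_\alpha^-)\nu_\alpha\lesssim rN+\tau\Lambda,\qquad N\lesssim\sum_{\alpha\in S}\nu_\alpha+\tau\Lambda.\tag{17}$$

*Step 2: Enclosing the secant vectors.* Let $I:=\{\alpha:|v_\alpha|>r/2\}$, so that $\tau|I|\le4rT$. Define $c^\pm:=b^\pm$ outside $I$, and $c^-:=0$, $c^+:=1$ on $I$. Then $c^-\le b^-\le b^+\le c^+$. Take $w_i$ as in Lemma 13(iv) and put $w:=\sum_iw_i$. Apply Lemma 13(iii) to the two outer steps of this chain and Lemma 13(ii) to the middle one. With (17) this gives
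$$w\lesssim r(T+N+\Lambda).\tag{18}$$
In the same way,
$$\sum_\alpha(g_\alpha(c^-)-g_\alpha(\mathbf 1))\lesssim T+N.\tag{19}$$

If $\alpha\notin I$, then $u_\alpha$ is not clipped, so $|u_\alpha-f^*(x_\alpha)|\le r/2$. Let $U$ arise from $S$ by at most three insertions or deletions. For $\alpha\in S\setminus I$ we then have $|f_U(x_\alpha)-f^*(x_\alpha)|\le r/2+4\tau<r$. Consequently, a secant vector between two such fits lies between $c^-$ and $c^+$ at every index where both sets agree with $S$. The vector with entries $L''(y_\alpha,f_S(x_\alpha))$ on $S$ and 0 elsewhere lies between $c^-$ and $c^+$ at every index.

Put $\psi_\alpha:=-L'(y_\alpha,f_S(x_\alpha))$ for $\alpha\in S$ and $\psi_\alpha:=0$ otherwise. By (14),
$$f_S(x_\alpha)=u_\alpha+\psi_\alpha g_\alpha(c),\qquad\alpha\in S,\tag{20}$$
with a secant vector $c$ that depends on $\alpha$. By (8) and (12), $\tilde u_\alpha$ satisfies the same equation with the vector of second derivatives in place of $c$. Both values of $g_\alpha$ lie in $[g_\alpha(c^+),g_\alpha(c^-)]$. Hence
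$$\sum_{\alpha\in S}|\tilde u_\alpha-u_\alpha|\le w.\tag{21}$$

*Step 3: Effects on other inputs.* Let $i\ne j$ and $\alpha\in Z_i$. Apply (14) with $U=S\setminus(Z_i\cup Z_j)$ and each of the two $\beta\in Z_j$. Apply it also with $U=S\setminus Z_j$ and $\beta\in S\cap Z_j$. Step 2 and Lemma 13(iv) give
$$|\partial_jv_\alpha|+|\Delta_j(x_i')|\lesssim\|G(c^+)[i,j]\|_F+\sqrt{w_iw_j}.$$
The vector $c^+$ is rich, $\nu_\beta\le\tau$ and $w_j\le2\tau$. So Lemma 13(i) yields
$$W+\sum_{i\ne j}\Delta_j(x_i')^2\lesssim N+w^2,\qquad\max_jW_j\lesssim\tau(1+w).\tag{22}$$

Given $\varepsilon$ and the selected points, the $x_i'$ are independent with law $\mathrm P_X$, and $|\Delta_j|\le\tau$. By (16), outside an event of probability $2e^{-\Lambda}$,
$$(n-1)V\lesssim\sum_{i\ne j}\Delta_j(x_i')^2+n\tau^2\Lambda,\qquad\sum_i\Delta_i(x_i')^2\lesssim V+\tau^2\Lambda.$$
Both $N$ and $w$ are at most $2n\tau$. Together with (22), this shows
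$$V+\sum_i\Delta_i(x_i')^2\lesssim\tau(1+w).\tag{23}$$

*Step 4: The error dominates $N$.* Let $\Gamma:=\operatorname{diag}(g_\alpha(\mathbf 1))$ and $R:=1-M$. The vector of values $f_S(x_\alpha)$ is $\mathbf K\psi$. Define $\chi$ by $\mathbf K\psi=u+\Gamma\psi+\chi$. For $\alpha\in S$, (20) gives $|\chi_\alpha|\le g_\alpha(c^-)-g_\alpha(\mathbf 1)\le\tau$. For the unselected index $\alpha$ in $Z_i$ we have $\chi_\alpha=\Delta_i(x_i')$. By (18), (19) and (23),
$$|\chi|^2\lesssim\tau(T+N+\Lambda).\tag{24}$$

We have $R\mathbf K=M$. Moreover, (12) gives $M_{\alpha\alpha}(1+\Gamma_{\alpha\alpha})=\Gamma_{\alpha\alpha}$, so $M-R\Gamma=M^\circ(1+\Gamma)$. Multiplying the definition of $\chi$ by $R$ therefore yields
$$M^\circ(1+\Gamma)\psi=R(u+\chi).\tag{25}$$

We now replace $\psi$ by a vector with independent entries. For $\alpha\in S$, let $\xi_\alpha\in[-1,1]$ be the fixed point of the contraction $\xi\mapsto-L'(y_\alpha,f^*(x_\alpha)+\Gamma_{\alpha\alpha}\xi)$. Put $\xi_\alpha:=0$ otherwise. Given the inputs and $\varepsilon$, the $\xi_\alpha$ are independent. Those with $\alpha\in S$ have variance at least $(\sqrt a-\tau)^2\ge a/4$, by (4).

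Let $J:=\{\alpha:|v_\alpha|\ge1\}$, so that $|J|\le T$. Outside $J$ there is no clipping, and the Lipschitz property of $L'$ gives $|\psi_\alpha-\xi_\alpha|\le2(|v_\alpha|+|\chi_\alpha|)$. On $J$ this bound is trivial.

For $J'\subset\mathcal I$, let $\Pi_{J'}$ be the orthogonal projection onto the orthogonal complement of the columns of $R$ indexed by $J'$. With $F^*:=(f^*(x_\alpha))_\alpha$, put
$$\varphi_{J'}(\xi):=\big|\Pi_{J'}\big(M^\circ(1+\Gamma)\xi-RF^*\big)\big|.$$
The vectors $u-F^*$ and $v$ agree outside $J$, so $\Pi_JR(u-F^*)=\Pi_JRv$. Hence (25) implies
$$\varphi_J(\xi)^2\lesssim T+|\chi|^2.\tag{26}$$

To bound the left side from below, fix $J'$ and condition on the inputs and $\varepsilon$. Since $\|(1-\Pi_{J'})M^\circ\|_F^2\le|J'|$,
$$\mathbb E\varphi_{J'}(\xi)^2\ge\frac a4\sum_{\alpha\in S}|\Pi_{J'}M^\circ e_\alpha|^2\ge\frac a4\Big(\sum_{\alpha\in S}\nu_\alpha-|J'|\Big).$$
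Talagrand's inequality [27] states that a convex 1-Lipschitz function of independent $[-1,1]$-valued variables deviates from its median by at least $s$ with probability at most $4e^{-s^2/16}$. The function $\varphi_{J'}$ is convex and 2-Lipschitz. So for $s\ge1$ we have $\mathbb E\varphi_{J'}^2\lesssim\varphi_{J'}^2+s$ with probability at least $1-4e^{-s}$.

Take $s=\Lambda+|J'|\log(4n)$. The failure probabilities, summed over all $J'$, are at most $8e^{-\Lambda}$. We may therefore use the bound for the random set $J$. With (17), (24) and (26) we obtain
$$N\lesssim\varphi_J(\xi)^2+\Lambda+|J|\log(4n)\lesssim T^*+\tau N.$$
For small $\eta$ the last term can be absorbed, so $N\lesssim T^*$. Now (18) gives $w\lesssim rT^*$, and (15) follows from (21)–(23). $\square$

The bounds in (15) involve the random quantity $T$. We therefore apply Lemma 12 in a self-normalized form. Let $q$ be the smallest even integer with $q\ge\ell+3$, so that $q\le4\ell$.

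**Lemma 15.** *For $\alpha\in\mathcal I$, let $\phi_\alpha$ be a function on $\{s:|f^*(x_\alpha)+s|\le B+1\}$ that may depend on $(x_\alpha,y_\alpha)$, vanishes at 0 and has Lipschitz constant $\lesssim1$. Then, with probability at least $1-e^{-q}$,*
$$\Big|\sum_{\alpha\in S}\phi_\alpha(v_\alpha)-\sum_{\alpha\notin S}\phi_\alpha(v_\alpha)\Big|\lesssim\eta(T+t).$$

**Proof.** The difference equals $\sum_i\varepsilon_ih_i$, where $h_i:=\phi_{(i,1)}(v_{(i,1)})-\phi_{(i,-1)}(v_{(i,-1)})$ does not depend on $\varepsilon_i$. Clearly $|h|^2\lesssim T$ and $|\nabla h|^2\lesssim W$. Put $\omega:=1/(T+t)$, let $\omega_i$ be the average of $\omega$ over $\varepsilon_i$, and put $\bar h_i:=\omega_ih_i$. Since $\omega=\omega_i+\varepsilon_i\partial_i\omega$,
$$\omega\sum_i\varepsilon_ih_i=\sum_i\varepsilon_i\bar h_i+\sum_ih_i\partial_i\omega.\tag{27}$$

Let $\Omega$ be the event that (15) holds at all sign vectors within Hamming distance 2 of $\varepsilon$. By Lemma 14, its complement has probability at most $20n^2e^{-\Lambda}$. Write $\varepsilon^j$ for $\varepsilon$ with the $j$th sign flipped, and put $\zeta:=\eta/\ell^2$.

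On $\Omega$, at each of these sign vectors,
$$\omega^2W\lesssim\ell/t+r^2\ell^2=2\zeta^2,\qquad\max_jW_j\lesssim T+t.$$
Flipping the $j$th sign changes $\sqrt T$ by at most $2\sqrt{W_j}$. So the values of $\omega$ at these sign vectors agree up to constant factors. Furthermore,
$$|\partial_j\omega|=\omega(\varepsilon)\,\omega(\varepsilon^j)\,|\partial_jT|\lesssim\omega^{3/2}\sqrt{W_j}.$$
Thus $|\nabla\omega|^2\lesssim\omega\zeta^2$ at $\varepsilon$, and likewise at each $\varepsilon^i$. It follows that $|\nabla\omega_i|^2\lesssim\omega\zeta^2$. Using $|\partial_j\bar h_i|\le\omega_i(\varepsilon^j)|\partial_jh_i|+|h_i||\partial_j\omega_i|$ and $\omega|h|^2\lesssim1$, we find on $\Omega$ that
$$|\bar h|\lesssim t^{-1/2}\le\zeta,\qquad|\nabla\bar h|\lesssim\zeta,\qquad\Big|\sum_ih_i\partial_i\omega\Big|\lesssim\zeta.$$

Off $\Omega$ these three quantities are $\lesssim n$, and
$$n(20n^2e^{-\Lambda})^{1/q}\lesssim e^{-4\ell}\le\zeta,$$
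because $\eta\ge1/n\ge e^{-\ell}$. Hence their $L_q$ norms with respect to all the randomness are $\lesssim\zeta$. Apply Lemma 12 to $\bar h$ conditionally on the $2n$ points, and integrate. This bounds the $L_q$ norm of (27) by a constant times $q\zeta\log n\lesssim\eta$. Markov's inequality completes the proof. $\square$

**Proof of Theorem 5.** Put $E:=\sum_i\mathcal E(\hat f_\theta^{-i})$ and $d_\alpha:=L_0(y_\alpha,\check u_\alpha)-L_0(y_\alpha,f^*(x_\alpha))$. Then $\sum_{\alpha\in S}d_\alpha=n(\mathrm{CV}(\theta)-\mathcal R_{L_0,D}(f^*))$.

Given $\varepsilon$ and the selected points, the unselected points are independent with law $\mathrm P$. Since $|d_\alpha|\lesssim|v_\alpha|\lesssim1$, we can use (3), (16) and Bernstein's inequality. With probability at least $1-3e^{-\Lambda}$,
$$\sum_{\alpha\notin S}v_\alpha^2\lesssim E+\Lambda,\qquad\Big|\sum_{\alpha\notin S}d_\alpha-E\Big|\lesssim\sqrt{\Lambda E}+\Lambda\lesssim\eta(E+t).$$

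Lemma 15 with $\phi_\alpha(s)=s^2$ now gives $T\lesssim E+\Lambda+\eta(T+t)$, and so $T\lesssim E+t$ for small $\eta$. A second application, with $\phi_\alpha(s)=L_0(y_\alpha,f^*(x_\alpha)+s)-L_0(y_\alpha,f^*(x_\alpha))$, gives
$$\Big|\sum_{\alpha\in S}d_\alpha-E\Big|\lesssim\eta(E+t).\tag{28}$$

It remains to compare $E$ with $n\mathcal E(\hat f_\theta)$. Calibration implies $|C_x(s')-C_x(s)|\lesssim|s-f^*(x)||s'-s|+|s'-s|^2$. By the Cauchy–Schwarz inequality, (3) and (15),
$$|E-n\mathcal E(\hat f_\theta)|\lesssim\sqrt{n\mathcal E(\hat f_\theta)V}+V,\qquad V\lesssim\tau T^*\lesssim\eta^2(E+t).$$
For small $\eta$ we conclude that $E\lesssim n\mathcal E(\hat f_\theta)+t$ and $|E-n\mathcal E(\hat f_\theta)|\lesssim\eta(n\mathcal E(\hat f_\theta)+t)$. Together with (28) and $\eta t=\ell^5/\eta$, this is (7). The total failure probability is at most $23e^{-\Lambda}+2e^{-q}\le\delta$. $\square$

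**Proof of Corollary 6.** Apply (7) with $\eta/3$ to $\hat\theta$ and to an arbitrary $\theta$. The term $\mathcal R_{L_0,D}(f^*)$ cancels, and $(1+\eta/3)/(1-\eta/3)\le1+\eta$. $\square$

**Proof of Corollary 7.** Consider two candidates with the same loss whose scaled kernels satisfy $|\kappa|,|\kappa_0|\le1$ and $\sup|\kappa-\kappa_0|\le n^{-3}$. Fit both to the same set of at most $n$ points. Their coefficient vectors satisfy $\psi=-L'(y,\mathbf K\psi)$ and $\psi_0=-L'(y,\mathbf K_0\psi_0)$ coordinatewise. Hence, for a diagonal matrix $0\preceq\mathbf C\preceq1$ of difference quotients,
$$\psi-\psi_0=-\mathbf C^{1/2}(1+\mathbf C^{1/2}\mathbf K\mathbf C^{1/2})^{-1}\mathbf C^{1/2}(\mathbf K-\mathbf K_0)\psi_0.$$
It follows that $|\psi-\psi_0|\le n^{-3/2}$, and the two fits differ by at most $2/n$ everywhere. So $\mathrm{CV}$ and $\mathcal E$ change by $\lesssim1/n$ on passing to the net, and (7) extends from the net to $\Theta$. For the last assertion take $\delta=n^{-2}$ and $\eta=(\log n)^{-1/4}$, and use the Borel–Cantelli lemma. $\square$

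**Proof of Corollary 8.** Apply Theorem 5 to the Huber loss with both thresholds equal to $b+1$, replacing each $\lambda$ by $\lambda/(2b+2)$. Suppose that the least squares fit has residuals at most $b$. Then it satisfies the stationarity equation of the Huber fit, so the two coincide. The leave-one-out Huber fits differ from it by at most $\tau\le1$, so their residuals stay in the quadratic zone. They therefore coincide with the leave-one-out least squares fits. Thus (7) transfers, and the oracle inequality follows as in Corollary 6. $\square$

**Proof of Theorem 10.** On the event used in the proof of Theorem 5, the last bound in (15) gives
$$n|\mathrm{ICV}(\theta)-\mathrm{CV}(\theta)|\lesssim rT^*\lesssim\eta(n\mathcal E(\hat f_\theta)+t).$$
Hence (7) holds for $\mathrm{ICV}$, and the oracle inequality follows as before. $\square$

**Proof of Proposition 11.** Let the input be uniform on $[0,1]$. Let the response be independent of it, equal to 3 with probability $1/4$ and to 0 otherwise. Let $L=L_0$ be the Huber loss with both thresholds 1. Then $f^*=1/3$, and the two possible residuals $-1/3$ and $8/3$ stay away from the thresholds. The loss is therefore calibrated and admissible for $B=1$ and small $a$.

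Define $\theta_1$ by $\lambda_1:=n^{-1+\mu}$ and $k_1(x,x'):=(\sigma+\mathbf 1\{x=x'\})/2$. With $g:=1/(4n\lambda_1)=n^{-\mu}/4$, choose $\sigma$ so that
$$s:=\frac{4\lambda_1}\sigma=\frac34\cdot\frac{K-1}K\cdot\frac g{1+g}.$$
Then $\sigma\asymp n^{-1+2\mu}$, so $\sigma\le1$ for large $n$. Define $\theta_2$ by $k_2:=1$ and $\lambda_2:=n^{-1/2+\mu}$.

Suppose that $m\ge n/2$ summands are kept in (1), and let $\hat p$ be the fraction of them with response 3. The inputs are almost surely distinct. The fit for $\theta_1$ equals the constant $t_1=g\sigma\sum_i\psi_i$ away from the training inputs, and $t_1+g\psi_i$ at $x_i$. For $\hat p$ near $1/4$, stationarity is satisfied by $\psi_i=1$ if $y_i=3$ and $\psi_i=-t_1/(1+g)$ if $y_i=0$. The fit for $\theta_2$ is a constant $t_2$. Solving gives
$$t_1=\frac{\hat p}{sn/m+(1-\hat p)/(1+g)},\qquad t_2=\frac{\hat p}{2\lambda_2n/m+1-\hat p}.$$

Now $\hat p=1/4+O_P(n^{-1/2})$. For $m=n-n/K$, the choice of $s$ gives $t_1=1/3+O_P(n^{-1/2})$. For $m=n$ it gives $|t_1-1/3|\asymp n^{-\mu}$. In both cases $|t_2-1/3|\asymp n^{-1/2+\mu}$. By (3), this proves the claimed excess risks.

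On a validation fold, the average loss of a constant prediction $t'$ near $1/3$ exceeds that of $f^*$ by
$$(3/8+o_P(1))(t'-1/3)^2+O_P(n^{-1/2})|t'-1/3|.$$
This is $O_P(1/n)$ for $\theta_1$, and positive of order $n^{-1+2\mu}$ for $\theta_2$. So $K$-fold cross-validation selects $\theta_1$ with probability tending to one. Corollary 6 with $\eta=1/2$ and $\delta=1/n$ shows that leave-one-out selects $\theta_2$ with probability tending to one. $\square$
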